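\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\qLZ}{q^{\mathrm{LZ78},\Pi}}
\newcommand{\sketch}[1]{\noindent\emph{Proof sketch (full proof in Appendix~\ref{#1}):}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp Rates for LZ78-based Universal Sequential Probability Assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sagan and Weissman showed that the normalized log loss of an LZ78-based sequential probability assignment converges uniformly to the normalized LZ78 codelength, and deduced that the assignment is universal. We determine the rates in both statements. For every doubling prior, including every Dirichlet prior, we compute the log loss to within a constant per phrase. We then remove the $\log\log n$ factor from Ziv's inequality: on every sequence of length $n$, the per-symbol redundancy of LZ78 relative to any $M$-state source is $O(\log(2M)/\log n)$. For the Dirichlet$(\gamma,\dots,\gamma)$ prior on $A$ symbols, the worst-case regret against $M\ge3$ states is $\Theta(1/\log n)$ if $\gamma\le1/(A-1)$, and $\Theta(\log\log n/\log n)$ otherwise. In both regimes we identify the leading constant as $M$ grows.
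\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} incremental parsing rule of Ziv and Lempel \cite{zl78} cuts a sequence into about $C$ distinct phrases and describes it in about $C\log C$ bits. The rule also induces a probability model \cite{langdon}, which has been used for gambling \cite{feder} and prediction \cite{fmg}.

Sagan and Weissman \cite{sw} placed this model in a family of sequential probability assignments (SPAs), with one member for each prior on the simplex. Their main theorem says that, for a prior with full support, the log loss differs from $C\log C$ by $o(n)$, uniformly over sequences of length $n$. Hence these SPAs asymptotically do as well as any finite-state SPA. Their estimates give a per-symbol gap of $O(\log\log n/\log n)$ for densities bounded away from zero, and $O(1/\log n)$ for one particular Dirichlet prior. Later work studies the family as a source \cite{source} and extends it to other node compressors \cite{transform}.

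To obtain a rate of universality, one must also compare $C\log C$ with the loss of the best $M$-state machine. The standard tool is Ziv's inequality \cite[Sec.~13.5]{ct}, which pays about $\log(n/C)$ bits per phrase to describe the phrase lengths. This gives the $O(\log\log n/\log n)$ redundancy bound of Plotnik, Weinberger, and Ziv \cite{pwz}. The same term appears in bounds by empirical entropy \cite{km,gan}. To our knowledge, it is the best previous rate that is uniform over sequences and machines. The converse for finite-state \emph{encoders} in \cite{zl78} has no such term. However, it counts binary output strings, and so does not apply to SPAs, which may spend a small fraction of a bit on each of many symbols.

More is known when the source is fixed. The rate is then $O(1/\log n)$ for memoryless sources \cite{ls,ky99} and unifilar sources \cite{savari}, with constants that depend on the source. Such bounds do not directly cover the best machine in hindsight, whose probabilities may tend to zero with $n$. Kieffer and Yang \cite{ky02} obtained a uniform $O(1/\log n)$ rate with a different code, and Ga\'nczorz \cite{ganlb} proved lower bounds of order $k/\log n$ for dictionary methods against order-$k$ Markov models.

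In this paper, we show that LZ78 itself has uniform redundancy $O(1/\log n)$, even against hidden Markov sources. We also sharpen the main theorem of \cite{sw} to a second-order formula for the log loss. Together, these results give a necessary and sufficient condition for a doubling prior to attain the rate $1/\log n$. The condition involves only the mass that the prior places near the vertices of the simplex. For instance, the Jeffreys prior satisfies it exactly when the alphabet has at most three symbols.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:family} gives the formula for the log loss, Section~\ref{sec:fs} the improved form of Ziv's inequality, and Section~\ref{sec:rate} the rates of universality. Section~\ref{sec:conclusion} concludes, and the appendices contain the full proofs.

\section{General Notation and Conventions}\label{sec:notation}
\textbf{Individual sequences.} The alphabet $\Acal$ has fixed size $A\ge2$ and contains the symbols $0$ and $1$. Concatenation is written by juxtaposition, and $0^j$ is a run of $j$ zeros. A string $y$ has length $|y|$ and zero-order empirical entropy $H_0(y)$.

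\textbf{Probability.} $\Mcal(\Acal)$ is the simplex of distributions $\theta$ on $\Acal$, with vertices $\delta_a$. The closed $\ell_\infty$ ball of radius $\epsilon$ in the simplex is $B(\theta,\epsilon)$. An SPA $q$ specifies a distribution $q(\cdot|x^{t-1})$ for every past, and its log loss is $\log(1/q(x^n))$, where $q(x^n)=\prod_tq(x_t|x^{t-1})$.

\textbf{Asymptotics.} Logarithms are in base $2$. Implied constants depend only on $A$ and the prior, unless other dependence is stated or shown by a subscript.

\section{The LZ78 Family of Sequential Probability Assignments}\label{sec:family}
\subsection{Review: LZ78 Parsing and the LZ78 SPA}
LZ78 parses $x^n$ as $z_1\cdots z_cw$. Each $z_i$ is the shortest prefix of the remaining input that is nonempty and differs from all earlier phrases. The remainder $w$ is empty or repeats a phrase. The phrases and the empty string form a prefix tree $\Zcal$ with $C=c+1$ nodes. Encoding phrase $i$ with $\lceil\log(iA)\rceil$ bits gives the codelength $\mathrm{LZ}(x^n)=C\log C+O(C)$.

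A symbol is \emph{read at node $z$} if $z$ is the part of its phrase that precedes it. Let $y_z$ be the string of symbols read at $z$, let $m_z=|y_z|$, and let $a_z$ be a most frequent symbol of $y_z$. Thus $\sum_zm_z=n$. Sums over $z$ will run over the nodes with $m_z\ge1$. We set
\[
W=\sum_z\log m_z,\qquad \hat H=\sum_zm_zH_0(y_z).
\]
Since $|z_i|\le i$, we have $c\ge\sqrt{2n}-2$. The bound of \cite{lz76,zl78} on the number of distinct phrases, followed by Jensen's inequality, gives uniformly in $x^n$
\begin{equation}\label{eq:CW}
C\le(\log A+o(1))\frac n{\log n},\qquad
W\le C\log\Big(1+\frac nC\Big)\le(\log A+o(1))\frac{n\log\log n}{\log n}.
\end{equation}

\begin{construction}[LZ78 SPA \cite{sw}]
For a prior $\Pi$ on $\Mcal(\Acal)$, let $q^\Pi(y)=\int\prod_t\theta[y_t]\,d\Pi(\theta)$. The LZ78 SPA runs a separate copy of this mixture at each node, so that $\qLZ(x^n)=\prod_zq^\Pi(y_z)$.
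\end{construction}

\subsection{Doubling Priors}
Full support alone guarantees no rate of convergence (Remark~\ref{rem:norate}), so some regularity is needed.

\begin{definition}[Doubling Prior, Vertex Exponent]
A prior $\Pi$ is \emph{doubling} if there is a constant $d$ with $\Pi(B(\theta,2\epsilon))\le2^d\,\Pi(B(\theta,\epsilon))$ for all $\theta\in\Mcal(\Acal)$ and $\epsilon>0$. For integers $m\ge1$, its \emph{vertex masses} are
\[
\pi_a(m)=\Pi\{\theta:\theta[a]\ge1-1/m\}=\Pi(B(\delta_a,1/m)).
\]
A doubling prior has \emph{vertex exponent} $\beta>0$ if $\pi_a(m)=\Theta(m^{-\beta})$ for every $a$.
\end{definition}

Iterating the definition gives
\begin{equation}\label{eq:doubling}
\Pi(B(\theta,t\epsilon))\le(2t)^d\,\Pi(B(\theta,\epsilon)),\qquad t\ge1.
\end{equation}
In particular, a doubling prior has full support, and $\pi_a(m)\ge(2m)^{-d}$. Every Dirichlet prior is doubling, and Dirichlet$(\gamma,\dots,\gamma)$ has vertex exponent $\beta=(A-1)\gamma$ (Lemma~\ref{lem:dirichlet}). The same holds for any density within constant factors of a Dirichlet density.

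\subsection{Second-Order Correspondence of Log Loss and LZ78 Codelength}
\begin{theorem}\label{thm:loss}
For every doubling prior and every $x^n$,
\[
\log\frac1{\qLZ(x^n)}=C\log C+\sum_z\log\frac1{m_z\,\pi_{a_z}(m_z)}+O(C).
\]
Moreover, $\hat H=C\log C-W+O(C)$.
\end{theorem}
\sketch{app:family} At node $z$, the mixture loses $m_zH_0(y_z)+\log(1/\pi_{a_z}(m_z))$, up to an error logarithmic in the number of symbols other than $a_z$. A tree has few nodes with two large subtrees, so these errors sum to $O(C)$. As in \cite{sw}, we then compare with the prior whose loss telescopes.

\begin{corollary}\label{cor:gap}
If $\Pi$ has vertex exponent $\beta$, then
\begin{equation}\label{eq:beta}
\log\frac1{\qLZ(x^n)}=C\log C+(\beta-1)W+O(C),
\end{equation}
and
\[
\max_{x^n}\left|\frac1n\log\frac1{\qLZ(x^n)}-\frac{C\log C}n\right|
=\big(|\beta-1|\log A+o(1)\big)\frac{\log\log n}{\log n}.
\]
For $\beta=1$, the maximum is $O(1/\log n)$.
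\end{corollary}
\begin{proof}
Theorem~\ref{thm:loss} gives \eqref{eq:beta}. The rest follows from \eqref{eq:CW} and Lemma~\ref{lem:alln}, which shows that the bound on $W$ in \eqref{eq:CW} is asymptotically attained.
\end{proof}

\section{Finite-State Log Loss and LZ78 Codelength}\label{sec:fs}
\subsection{Finite-State Sources and SPAs}
\begin{definition}[Finite-State Source]
An \emph{$M$-state source} $P$ consists of an initial distribution on $M$ states and a kernel $p(a,s'|s)$, the probability of emitting $a$ and moving to $s'$ from state $s$. We write $P_s(z)$ for the probability that the output begins with $z$ when the initial state is $s$, and put $P^*(z)=\max_sP_s(z)$.
\end{definition}

\begin{definition}[Optimal Finite-State Log Loss]
An \emph{$M$-state SPA} is an $M$-state source whose initial state is fixed and whose next state is a function of the current state and symbol. The minimum of $\frac1n\log(1/P(x^n))$ over such SPAs is $\lambda_M(x^n)$.
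\end{definition}

Conditioning on the state reached after $u$ shows that
\begin{equation}\label{eq:submult}
P_s(uv)\le P_s(u)P^*(v),\qquad P(u_1\cdots u_j)\le\prod_iP^*(u_i).
\end{equation}

\subsection{Ziv's Inequality without the Cost of Phrase Lengths}
The next theorem applies to any parsing into distinct phrases. It places no condition on the probabilities of the source.

\begin{theorem}\label{thm:ziv}
Let $x^n=z_1\cdots z_cw$, where $c\ge2$, the $z_i$ are distinct and nonempty, and $w$ is arbitrary. For every $M$-state source $P$,
\[
\log\frac1{P(x^n)}\ \ge\ c\log\frac c{2^{10}M^2\log A}-\frac n{\log c}-Mc^{1/4}(1+\log c)^4.
\]
\end{theorem}
\sketch{app:fs} Kraft's inequality allows about $\ell2^t$ strings of length at most $\ell$ and probability at least $2^{-t}$. For $\ell\approx t\approx\log n$, the factor $\ell$ is the origin of the $\log\log n$ term. We cut each string after every symbol that the source mispredicts, and count the resulting pairs by their suffixes. There are at most $M\ell2^t$ pairs. Strings with few mispredictions are rare, and every other string is counted on the order of $t$ times. This cancels the factor $\ell$.

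\begin{remark}
The idea of summing over all cutting points comes from the proof of Norris, Peres, and Zhai \cite[Prop.~1.1]{npz} that an $M$-state chain first hits a given state at time $t>M$ with probability at most $M/t$. Here mispredictions take the place of time steps.
\end{remark}

\begin{corollary}[Redundancy of LZ78]\label{cor:lz}
Uniformly over $M$, all $M$-state sources $P$, and all $x^n$, the LZ78 parsing satisfies
\begin{equation}\label{eq:ziv}
C\log C\le\log\frac1{P(x^n)}+2C\log M+O\Big(\frac n{\log n}\Big).
\end{equation}
Consequently, $\mathrm{LZ}(x^n)\le\log(1/P(x^n))+O(n\log(2M)/\log n)$.
\end{corollary}
\begin{proof}
We have $C\log C=c\log c+O(\log n)$. If $M^2>c$, then $c\log c\le2C\log M$ and we are done. Otherwise, the last term in Theorem~\ref{thm:ziv} is $O(c)$. Now use \eqref{eq:CW} and $c\ge\sqrt{2n}-2$.
\end{proof}

An order-$k$ Markov SPA needs at most $2A^k$ states, including those for its first $k$ predictions. Hence $\mathrm{LZ}(x^n)$ exceeds $n$ times the order-$k$ empirical entropy by $O((k+1)n/\log n)$. For a fixed alphabet, this removes the additive $n\log\log n/\log n$ term from the bounds of \cite{km,gan}.

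\section{Rate of Universality of the LZ78 Family of SPAs}\label{sec:rate}
Define the worst-case regret
\[
R_n(\Pi,M)=\max_{x^n}\left[\frac1n\log\frac1{\qLZ(x^n)}-\lambda_M(x^n)\right].
\]
For $k\ge2$, let $\alpha_k\in(1,A]$ be the exponential growth rate of the number of strings that avoid $0^k$. Forcing every $(k-1)$th symbol to be nonzero shows that $\alpha_k\to A$.

\begin{theorem}[Rate of Universality]\label{thm:rate}
Let $\Pi$ be a doubling prior.
\begin{enumerate}
\item[(a)] For every $M$, $R_n(\Pi,M)=\Omega(1/\log n)$. For each fixed $M\ge3$, $R_n(\Pi,M)=O_M(1/\log n)$ if and only if
\begin{equation}\label{eq:criterion}
\inf_{a,m}\ m\,\pi_a(m)>0.
\end{equation}
Under \eqref{eq:criterion}, $R_n(\Pi,M)=O(\log(2M)/\log n)$ uniformly in $M\ge1$.
\item[(b)] If $\Pi$ has vertex exponent $\beta\le1$, then for $M\ge2$,
\[
\limsup_{n\to\infty}\frac{\log n}{\log A}\,R_n(\Pi,M)=(1+\beta)\log M+O\big(\sqrt{\log M}\big).
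\]
\item[(c)] If $\Pi$ has vertex exponent $\beta>1$, then for fixed $M\ge3$,
\[
(\beta-1)\log\alpha_{M-1}-o(1)\ \le\ \frac{\log n}{\log\log n}\,R_n(\Pi,M)\ \le\ (\beta-1)\log A+o(1).
\]
\end{enumerate}
The upper bounds also hold against all $M$-state sources.
\end{theorem}
\begin{proof}
We prove the upper bounds here. The lower bounds, and the necessity of \eqref{eq:criterion}, are proved in Appendix~\ref{app:lower}. Fix an $M$-state source $P$, and let $I=\log(1/P(x^n))$.

Under \eqref{eq:criterion}, Theorem~\ref{thm:loss} bounds the log loss by $C\log C+O(C)$. Then \eqref{eq:ziv} and \eqref{eq:CW} give (a). For (c), combine \eqref{eq:beta}, \eqref{eq:ziv}, and \eqref{eq:CW}.

For (b), consider the SPA that restarts the mixture $\frac1M\sum_sP_s$ at each phrase boundary. Its prediction depends only on the current node, so its loss is at least $\hat H$. It gives each phrase $z$, including $w$, probability at least $P^*(z)/M$. By \eqref{eq:submult}, it follows that $\hat H\le I+C\log M$. Using Theorem~\ref{thm:loss}, \eqref{eq:beta}, and \eqref{eq:ziv},
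\begin{align*}
\log\frac1{\qLZ(x^n)}&=\beta\,C\log C+(1-\beta)\hat H+O(C)\\
&\le I+(1+\beta)\,C\log M+O(n/\log n).
\end{align*}
Now apply \eqref{eq:CW}.
\end{proof}

\begin{remark}[Choice of Prior]
Dirichlet$(\gamma,\dots,\gamma)$ attains the rate $1/\log n$ against $M\ge3$ states exactly when $\gamma\le1/(A-1)$. The classical model of \cite{langdon,feder} lies on the threshold. The Jeffreys prior $\gamma=1/2$ \cite{kt} is the usual choice for a single mixture, but inside the LZ78 tree it has the slower rate whenever $A\ge4$. The case $\beta=1$ of (b) also shows that the coefficient $2$ in \eqref{eq:ziv} cannot be reduced.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
For a doubling prior, the log loss of the LZ78 SPA is determined, up to a constant per phrase, by the parsing tree and the vertex masses. The same masses decide whether the regret against finite-state machines has order $1/\log n$, which is also the order of the worst-case redundancy of LZ78. We have identified the leading constants of the regret only as $M\to\infty$. Their exact values for fixed $M$, the limit inferior in Theorem~\ref{thm:rate}(b), and the classification of priors that are not doubling remain open.

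\appendices
\section{Proofs: The LZ78 Family of Sequential Probability Assignments}\label{app:family}
\begin{lemma}\label{lem:dirichlet}
The Dirichlet prior with parameters $(\gamma_b)_{b\in\Acal}$ is doubling, and $\pi_a(m)=\Theta(m^{-\sum_{b\ne a}\gamma_b})$.
\end{lemma}
\begin{proof}
Let $\theta[a]$ be a largest coordinate of $\theta$, and let $\epsilon\le1/(2A)$. On $B(\theta,\epsilon)$, coordinate $a$ is at least $1/(2A)$. In the other coordinates, the ball contains the box $\prod_{b\ne a}[\theta[b],\theta[b]+\epsilon/A]$ and lies in the box $\prod_{b\ne a}[(\theta[b]-\epsilon)_+,\theta[b]+\epsilon]$. Integrating the density gives
\[
\Pi(B(\theta,\epsilon))=\Theta\Big(\prod_{b\ne a}\epsilon\,(\epsilon+\theta[b])^{\gamma_b-1}\Big).
\]
Larger balls therefore have mass $\Theta(1)$. Both claims follow.
\end{proof}

\begin{lemma}[Loss at One Node]\label{lem:node}
Let $\Pi$ be doubling. If $y$ has length $m\ge1$ and exactly $r$ of its symbols differ from $a$, then
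\[
\log\frac1{q^\Pi(y)}=mH_0(y)+\log\frac1{\pi_a(m)}+O(\log(2+r)).
\]
\end{lemma}
\begin{proof}
Let $k_b$ count the occurrences of $b$ in $y$, and let $\hat\theta[b]=k_b/m$. With relative entropy in nats,
\[
F:=2^{mH_0(y)}q^\Pi(y)=\int\prod_{b:k_b\ge1}\Big(\frac{\theta[b]}{\hat\theta[b]}\Big)^{k_b}d\Pi(\theta)=\int e^{-m\,\mathrm{KL}(\hat\theta\|\theta)}\,d\Pi(\theta).
\]

\textbf{Lower bound.} On $B(\hat\theta,1/(2m))$, each factor in the product is at least $(1-1/(2k_b))^{k_b}\ge1/2$. Also, $B(\delta_a,1/m)\subseteq B(\hat\theta,(r+1)/m)$. By \eqref{eq:doubling},
\[
F\ge2^{-A}\,\Pi(B(\hat\theta,1/(2m)))\ge2^{-A}(4r+4)^{-d}\,\pi_a(m).
\]

\textbf{Upper bound.} Put $u=1-\theta[a]$ and $\epsilon=4(r+1)/m$. Data processing and the Hellinger bound $\mathrm{KL}(p\|p')\ge\sum_i(\sqrt{p_i}-\sqrt{p'_i})^2$ give $\mathrm{KL}(\hat\theta\|\theta)\ge(\sqrt u-\sqrt{r/m})^2$. If $u>2^j\epsilon$ with $j\ge0$, then $m\,\mathrm{KL}(\hat\theta\|\theta)\ge mu/4\ge2^j$. By \eqref{eq:doubling} again,
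\[
F\le\Pi(B(\delta_a,\epsilon))+\sum_{j\ge0}e^{-2^j}\Pi(B(\delta_a,2^{j+1}\epsilon))=O\big((r+1)^d\pi_a(m)\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tree}
Let $r_z$ be the number of symbols of $y_z$ that differ from $a_z$. Then $\sum_z\log(2+r_z)=O(C)$.
\end{lemma}
\begin{proof}
Let $N_z$ be the number of nodes having $z$ as a prefix. The symbol $b$ occurs $N_{zb}$ times in $y_z$, plus once more if $zb$ is a prefix of $w$. In the latter case $zb$ is a node, so the count is always at most $2N_{zb}$.

If $r_z\ge t\ge1$, then two different symbols occur at least $t/A$ times in $y_z$. Hence $z$ has two children in the subtree $\{v:N_v\ge t/(2A)\}$. The leaves of this subtree have disjoint sets of descendants in $\Zcal$. It therefore has at most $2AC/t$ leaves, and fewer branching nodes. It follows that
\[
\sum_z\log(2+r_z)\le C+\sum_{t\ge1}\frac{2AC}t\log\frac{t+2}{t+1}\le(1+2A\log e)\,C.\qedhere
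\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
Lemmas~\ref{lem:node} and~\ref{lem:tree} give, for every doubling prior,
\begin{equation}\label{eq:nodes}
\log\frac1{\qLZ(x^n)}=\hat H+\sum_z\log\frac1{\pi_{a_z}(m_z)}+O(C).
\end{equation}
Take first the Dirichlet prior with all parameters equal to $1/(A-1)$. By Lemma~\ref{lem:dirichlet}, the right side of \eqref{eq:nodes} is $\hat H+W+O(C)$.

For this prior, the left side is computed by the telescoping argument in \cite{sw}, which we recall. Let $N_z$ denote the subtree sizes just before phrase $i$, so that the root has size $i$. The symbol $a$ at node $z$ receives probability
\[
\frac{(A-1)N_{za}+1}{(A-1)N_z+1}.
\]
Thus the complete phrase $z_i$ has probability $1/((A-1)i+1)$, and $w$ has probability at least $1/((A-1)C+1)$. By Stirling's formula, the total loss is $C\log C+O(C)$.

We conclude that $\hat H=C\log C-W+O(C)$. Substituting this into \eqref{eq:nodes} for a general $\Pi$ proves the theorem.
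\end{proof}

\section{Proofs: Finite-State Log Loss and LZ78 Codelength}\label{app:fs}
Fix an $M$-state source. For each initial state $s$ and string $u$, choose a symbol $\hat a_s(u)$ that maximizes $P_s(ua)$ over $a$. A string $ua$ \emph{ends in an error} if $a\ne\hat a_s(u)$. Let $E_s(z)$ be the number of prefixes of $z$ that end in an error.

\begin{lemma}[Counting Errors]\label{lem:errors}
For every state $s$, integer $\ell\ge1$, and real $\tau$,
\[
\sum_{z:\ |z|\le\ell,\ P_s(z)\ge2^{-\tau}}E_s(z)\le M\ell\,2^\tau.
\]
\end{lemma}
\begin{proof}
For $\epsilon>0$, consider the tree $\{u:|u|\le\ell,\ P_s(u)\ge\epsilon\}$, and suppose it is nonempty. No leaf is a prefix of another, so there are at most $1/\epsilon$ leaves. Every internal node $u$ has $u\hat a_s(u)$ among its children, and its other children end in an error. The number of nodes that end in an error is therefore the number of leaves minus one. In all cases, it is at most $1/\epsilon$.

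The sum in the lemma counts pairs $(u,v)$ such that $u$ ends in an error, $|uv|\le\ell$, and $P_s(uv)\ge2^{-\tau}$. By \eqref{eq:submult}, such a pair has $P_s(u)P^*(v)\ge2^{-\tau}$. Taking $\epsilon=2^{-\tau}/P^*(v)$, we see that each $v$ occurs in at most $2^\tau P^*(v)$ pairs. Finally,
\[
\sum_{|v|<\ell}P^*(v)\le\sum_{s'}\sum_{j=0}^{\ell-1}\sum_{|v|=j}P_{s'}(v)=M\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ziv}]
Let $L=\log c\ge1$. For nonempty $z$, define
\[
g(z)=\lceil|z|/L\rceil,\qquad J_s(z)=\log\frac1{P_s(z)}+g(z)-1,\qquad J(z)=\min_sJ_s(z)\ge0.
\]
Since $g(z)-1\le|z|/L$, inequality \eqref{eq:submult} gives
\begin{equation}\label{eq:J}
\log\frac1{P(x^n)}\ge\sum_{i=1}^cJ(z_i)-\frac nL.
\end{equation}

Fix $t\in[0,L]$, a state $s$, and an integer $g\ge1$. We count the strings with $g(z)=g$ and $J_s(z)\le t$. Such strings exist only if $g\le L+1$, and they satisfy $|z|\le gL$ and $P_s(z)\ge2^{-(t-g+1)}$. Put
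\[
\nu=\frac L{8\log(16Ag)}.
\]

\textbf{Strings with $E_s(z)>\nu$.} By Lemma~\ref{lem:errors}, their number is at most
\[
\frac{MgL\,2^{t-g+1}}\nu=16Mg\log(16Ag)\,2^{t-g}.
\]
Using $\log g\le g-1$, we have $\sum_{g\ge1}g2^{-g}\log(16Ag)\le2\log(16A)+4\le14\log A$. The total over $s$ and $g$ is thus at most $\Lambda2^t$, where $\Lambda=224M^2\log A$.

\textbf{Strings with $E_s(z)\le\nu$.} A string is determined by its length and the positions and values of its errors. Put $\eta=1/(16Ag)$. For each length $k\le gL$, the number of strings in question is at most
\[
\sum_{j\le\nu}\binom kj(A-1)^j\le\eta^{-\nu}(1+A\eta)^{gL}\le2^{L/8}e^{L/16}\le c^{1/4}.
\]
The total over $k$, $s$, and $g\le L+1$ is at most $M(L+1)^3c^{1/4}$.

\textbf{Summing over phrases.} The $z_i$ are distinct, so for $0\le t\le L$,
\[
|\{i:J(z_i)\le t\}|\le\Lambda2^t+M(L+1)^3c^{1/4}.
\]
Let $t_0=\log(c/\Lambda)\le L$. If $t_0\le0$, the theorem is trivial. Otherwise,
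\[
ct_0-\sum_iJ(z_i)\le\int_0^{t_0}|\{i:J(z_i)\le t\}|\,dt\le c\log e+M(L+1)^4c^{1/4}.
\]
Combine this with \eqref{eq:J} and the inequality $224e<2^{10}$.
\end{proof}

\section{Proofs: Lower Bounds on the Regret}\label{app:lower}
We use two observations. First, concatenate the nonempty strings of a finite prefix-closed set, in any order that places prefixes before their extensions. These strings are then exactly the LZ78 phrases.

Second, given an SPA $q'$ and any past, some next symbol has probability under $\qLZ$ no larger than under $q'$. We can therefore \emph{pad} a sequence to any greater length without decreasing the unnormalized regret against $q'$. Padding never decreases $W$.

\subsection{The Bound $\Omega(1/\log n)$}
Concatenate all strings of lengths $1,\dots,D$ in order of length, with $D$ as large as a total length of $n$ allows. Each node of depth less than $D$ reads all symbols equally often, say $j\ge1$ times. Since $\prod_aA\theta[a]\le1$, with equality only at the uniform distribution,
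\[
A^{m_z}q^\Pi(y_z)=\int\Big(\prod_aA\theta[a]\Big)^jd\Pi\le\int\prod_aA\theta[a]\,d\Pi<1.
\]
There are at least $A^{D-1}=\Omega(n/\log n)$ such nodes, and each adds a positive constant to the regret against the uniform SPA. Padding to length $n$ proves the first claim of Theorem~\ref{thm:rate}(a).

\subsection{Sequences with Long Runs}
Fix $k\ge2$ and write $\alpha=\alpha_k$. Constants in this subsection may depend on $k$.

Strings that avoid $0^k$ are paths in a graph whose states $0,\dots,k-1$ count trailing zeros. Its adjacency matrix is primitive, with Perron root $\alpha$ and a positive right eigenvector $\xi$. Shannon's maximum-entropy chain \cite{shannon} gives each allowed symbol leading from $j$ to $j'$ the probability $\xi_{j'}/(\alpha\xi_j)$. Every allowed path of length $\ell$ then has probability $\Theta(\alpha^{-\ell})$, and there are $\Theta(\alpha^\ell)$ such paths.

Let $U_D$ be the set of strings of length $D$ that avoid $0^k$ and begin and end with nonzero symbols. Thus $|U_D|=\Theta(\alpha^D)$.

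\begin{construction}\label{con:runs}
Given $2\le K\le D$ and $U\subseteq U_D$, concatenate in order of length all nonempty prefixes of the strings
\[
0^iu0^K,\qquad 0\le i<K,\quad u\in U.
\]
The $K^2|U|$ distinct nodes $0^iu0^j$ with $1\le j\le K$ are the \emph{tail nodes}. There are $O(K\alpha^D)$ other nodes. The total length $n$ satisfies $DK^2|U|\le n\le(D+2K)C$.
\end{construction}

\begin{lemma}\label{lem:runs}
Let $\Pi$ be doubling, and suppose that $|U|=\Omega(\alpha^D)$. Then Construction~\ref{con:runs} has $\log n=D\log\alpha+O(\log D)$ and $W\ge C\log K-O(C)$. Moreover,
\[
\log\frac1{\qLZ(x^n)}-n\lambda_{k+1}(x^n)\ge C\left(\log\frac1{K\pi_0(K)}-O(D/K)\right).
\]
\end{lemma}
\begin{proof}
We have $C=K^2|U|(1+O(1/K))$, which gives the estimate of $\log n$. The tail node $z=0^iu0^j$ has $y_z=0^{K-j}$. Since $\sum_{m\le K}\log(2K/m)=O(K)$, the bound on $W$ follows.

\textbf{Loss of the LZ78 SPA.} For $1\le m\le K$, inequality \eqref{eq:doubling} gives
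\[
\log\frac1{m\pi_0(m)}\ge\log\frac1{K\pi_0(K)}-d\log\frac{2K}m.
\]
Also, $|\log(K\pi_0(K))|=O(\log K)$. The tail nodes therefore contribute at least $C\log(1/(K\pi_0(K)))-O(C)$ to the sum in Theorem~\ref{thm:loss}. Each of the $O(C/K)$ other nodes contributes at least $-\log n=-O(D)$. Since $\log C\ge D\log\alpha+2\log K-O(1)$,
\begin{equation}\label{eq:runloss}
\log\frac1{\qLZ(x^n)}\ge C\left(D\log\alpha+2\log K+\log\frac1{K\pi_0(K)}-O(D/K)\right).
\end{equation}

\textbf{Loss of a competitor.} Let the state be the number of trailing zeros, capped at $k$. In states below $k-1$, use the maximum-entropy chain. In state $k-1$, give $0$ probability $1/D$, and multiply the chain's other probabilities by $1-1/D$. In state $k$, give $0$ probability $1-1/K$, and share the rest equally.

Each phrase has the form $0^iu'0^j$, where $i,j\le K$ and $u'$ is a prefix of a string in $U$. The first symbol of $u'$ costs at most $\log K+O(1)$ and leads to state $0$. The rest of $u'$ costs at most $D\log\alpha+O(1)$. The zeros outside $u'$ cost $O(1)$ in total, apart from those read in state $k-1$, which cost $\log D$ each.

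Each zero read in state $k-1$ belongs to a different maximal run of at least $k$ zeros. Such a run either ends the sequence or is followed by the first symbol of some $u'$. There are thus at most $C$ of these runs, and
\[
n\lambda_{k+1}(x^n)\le C\big(D\log\alpha+\log K+\log D+O(1)\big).
\]
Subtract this from \eqref{eq:runloss}, and use $\log(D/K)\le D/K$.
\end{proof}

\begin{proof}[Proof that \eqref{eq:criterion} is necessary]
Suppose that it fails. After relabeling the symbols, $D\pi_0(D)\to0$ along a sequence of integers $D\to\infty$. Apply Lemma~\ref{lem:runs} with $k=2$, $K=D$, and $U=U_D$. Since $C\ge n/(3D)=\Omega(n/\log n)$, we get $R_n(\Pi,3)\log n\to\infty$ along the corresponding lengths. The regret is nondecreasing in $M$.
\end{proof}

\begin{lemma}\label{lem:alln}
As $n\to\infty$, $\max_{x^n}W=(\log A+o(1))\,n\log\log n/\log n$. Furthermore, the lower bound in Theorem~\ref{thm:rate}(c) holds.
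\end{lemma}
\begin{proof}
Use $K=\lfloor D/\sqrt{\log D}\rfloor$. With $U=U_D$, the construction has length $\Theta(DK^2\alpha^D)$. Given a large $n$, choose the least $D$ for which this length is at least $n$. Then $n=\Theta(DK^2\alpha^D)$.

Add strings of $U_D$ to $U$ one at a time, as long as the total length stays at most $n$. Each addition contributes $O(D^3)$ symbols, so the final length is $n'=n-O(D^3)$. Since $n'\le3D(K^2|U|+O(K\alpha^D))$, we have $|U|=\Omega(\alpha^D)$. Lemma~\ref{lem:runs} therefore applies, with
\[
C\ge\frac{n'}{D+2K}=(\log\alpha-o(1))\frac n{\log n},\qquad
\log K\sim\log\log n,\qquad \frac DK=O\big(\sqrt{\log\log n}\big).
\]
Pad to length $n$. Letting $k\to\infty$ after $n\to\infty$ gives the claim about $W$, in view of \eqref{eq:CW}. For the regret, take $k=M-1$ and use $\log(1/(K\pi_0(K)))=(\beta-1)\log K+O(1)$.
\end{proof}

\begin{remark}\label{rem:norate}
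For any prior, $q^\Pi(y)\le2^{-|y|H_0(y)}$. In Construction~\ref{con:runs} with $K=D$ and $U=U_D$, a constant fraction of the nodes read only zeros, and at least $m=\lfloor D/2\rfloor$ of them. Using $\hat H=C\log C-W+O(C)$, the normalized log loss exceeds $(C\log C)/n$ by at least
\[
\Omega\Big(\frac1m\log\frac1{q^\Pi(0^m)}\Big)-O\Big(\frac{\log\log n}{\log n}\Big).
\]
For every $j$, we have $q^\Pi(0^m)\le\pi_0(j)+e^{-m/j}$. Full support allows $\pi_0$ to decay arbitrarily fast, and so the first term can decay arbitrarily slowly.
\end{remark}

\subsection{Periodic Sequences}
It remains to prove the lower bound in Theorem~\ref{thm:rate}(b). We may assume that $M$ is large, since $R_n\ge0$ and the error term absorbs bounded $M$. Put
\[
h=\lceil\sqrt{\log M}\rceil,\qquad K=\Big\lfloor\frac{M-1}{h+1}\Big\rfloor,\qquad p=(h+1)K+1\le M,\qquad f=h(K-1).
\]
In particular, $K\ge2$ and $A^f>24$. Repeat periodically the length-$p$ template
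\[
(1\,{*}^{K-1})^h\,1\,0^K,
\]
where each of the $f$ stars is a \emph{free} position that accepts any symbol.

For a \emph{phase} $\phi\in\{1,\dots,p\}$, let $T_\phi$ be the tree of strings that fit the periodic template from position $\phi+1$ onward. A string $z\in T_\phi$ ends in phase $\phi+|z|$ modulo $p$. Call the $K$ phases $\phi>p-K$ the \emph{zero phases}. In a string that fits, $0^K$ occurs exactly at the template's runs of zeros. Hence a string of length at least $2p$ lies in at most one $T_\phi$.

Say that $z\in T_\phi$ has \emph{generation} $i$ if $ip<\phi+|z|\le(i+1)p$. For $i\ge1$, this generation splits into $A^{f_\phi+f(i-1)}$ \emph{blocks}, one for each node ending at position $ip$. Here $f_\phi\le f$ counts the free positions in $(\phi,p]$, so $f_\phi=0$ for zero phases. A node of generation $i$ has at most $f_\phi+fi$ free symbols. All blocks have the same shape. Each contains $A^f$ nodes ending in each zero phase, and at most $2\sum_{j\le f}A^j\le4A^f$ other nodes.

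\begin{construction}\label{con:periodic}
For each $\phi$, list generations $3,4,\dots$ of $T_\phi$ in order, block by block, with each block in order of length. Begin the sequence with a preamble consisting of all distinct nonempty strings of generation at most $2$ in any $T_\phi$, in order of length. Thereafter, whenever the current length is $\phi$ modulo $p$, append the next unused entry of list $\phi$. Stop when the list of some zero phase first completes generation $G$.
\end{construction}

List entries are longer than $2p$, so the lists are disjoint from each other and from the preamble. Each entry is therefore an LZ78 phrase. The preamble has length $O_M(1)$, and the rest of the sequence fits the template. We keep $M$ fixed and let $G\to\infty$.

\textbf{Number of phrases.} Let $c_\phi$ be the number of entries used from list $\phi$. It differs by at most one from the number of used entries that end in phase $\phi$. Each list has at most one partly used block. Thus, when $b$ blocks have been completed in total,
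\[
c_\phi=bA^f+O_M(1)\ \text{ for each zero phase},\qquad
\sum_{\text{other }\phi}c_\phi\le4bA^f+O_M(1).
\]
In particular, the construction stops. The list that stops it has used between $KA^{fG}$ and $2(K+4)A^{fG}$ entries. Therefore
\begin{equation}\label{eq:count}
C\ge K^2A^{fG}-O_M(1),\qquad
\sum_{\text{other }\phi}c_\phi\le\min\Big\{\frac{4C}K,\ 24KA^{fG}\Big\}+O_M(1).
\end{equation}
Generation $G+1$ of any list has at least $KA^{f(G+1)}$ entries. So, for large $G$, no list goes beyond that generation. It follows that $n\le(G+2)pC$. Since also $\log n\ge fG\log A$,
\begin{equation}\label{eq:Cperiodic}
C\ge\Big(\frac fp-o(1)\Big)\frac{n\log A}{\log n}.
\end{equation}

\textbf{Loss of a competitor.} Use a counter modulo $p$ as the state. Predict uniformly at free positions. At the other positions, give the template symbol probability $1-1/n$ and share the rest equally.

Used entries have at most $fG$ free symbols in the zero-phase lists, and at most $f(G+2)$ in the other lists. By \eqref{eq:count} and $f/K\le h$,
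\begin{equation}\label{eq:counter}
n\lambda_M(x^n)\le C(fG+8h)\log A+O_M(\log n).
\end{equation}

\textbf{Bounding $W$.} Suppose that a list is used up to generation $G'$. A node $z$ of generation $i$ in this list has at most $(K+4)A^f\sum_{j=0}^{G'-i}A^{fj}$ proper descendants. Hence $\log m_z=O(f(G'-i+1))$ whenever $m_z\ge1$. The generations before $G'$ are fully used, and their sizes grow by the factor $A^f$. Their total contribution to $W$ is therefore $O(f)$ times the number of used entries of generation $G'-1$. We now add up the contributions.
\begin{itemize}
\item A list $\phi$ that is not a zero-phase list contributes $O(fc_\phi)$. By \eqref{eq:count}, these sum to $O(hC)$ for large $G$.
\item In each of the $K$ zero-phase lists, $G'=G$ for large $G$. Generation $G-1$ has at most $(K+4)A^{f(G-1)}=O(A^{fG})$ entries, and at most $4A^{fG}$ entries of generation $G$ end outside the zero phases. These entries and all earlier generations contribute $O(fKA^{fG})=O(hC)$ in total.
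\item The remaining entries of the zero-phase lists lie in the final run of zeros, so they have $m_z<K$.
\item The root and the preamble contribute $O_M(\log n)$.
\end{itemize}
Thus $W\le C\log K+O(hC)+O_M(\log n)$.

\textbf{Conclusion of the proof.} By \eqref{eq:count}, $\log C\ge fG\log A+2\log K-o(1)$. For $\beta\le1$, equations \eqref{eq:beta} and \eqref{eq:counter} and the bound on $W$ give
\[
\log\frac1{\qLZ(x^n)}-n\lambda_M(x^n)\ge C\big((1+\beta)\log K-O(h)\big)-O_M(\log n).
\]
Finally, $\log K=\log M-O(\log h)$ and $f/p=1-O(1/h)$. With \eqref{eq:Cperiodic}, we obtain
\[
\limsup_{n\to\infty}\frac{\log n}{\log A}\,R_n(\Pi,M)\ge(1+\beta)\log M-O\big(\sqrt{\log M}\big).
\]
This completes the proof of Theorem~\ref{thm:rate}. \qed

\end{document}
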